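\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Lem}[Th]{Lemma}
\newtheorem{Prop}[Th]{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{{\bf R}}
\newcommand{\C}{{\bf C}}

\begin{document}
\title{On the extension of degenerate Monge-Amp\`ere foliations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A theorem of Kalka and Patrizio states that the complex gradient of a real analytic Monge-Amp\`ere exhaustion of a Stein manifold extends holomorphically across the set where the Levi form degenerates. We show that this is false as stated: the function $|z|^2+|z^2+w^2|^2$ on $\C^2$ satisfies all the hypotheses, and its complex gradient has a pole. We then give a short proof that the conclusions of the theorem hold if and only if the complex gradient is locally bounded. The classification of weighted circular domains holds under the same condition, while the answer to Burns's question on homogeneous polynomials needs no correction.
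\end{abstract}

\maketitle

\section{Introduction}

Consider a Stein manifold $M$ of dimension $n$ and a continuous plurisubharmonic exhaustion $\rho\colon M\to[0,+\infty)$. Assume that $M_*=\{\rho>0\}$ is connected, that $\rho$ is real analytic and has no critical points on $M_*$, and that $u=\log\rho$ solves there the equation
\begin{equation}\label{MA}
(dd^cu)^n=0 .
\end{equation}
Write $P$ for the open subset of $M_*$ on which $dd^c\rho$ is positive definite. The {\sl complex gradient} of $\rho$ is the vector field on $P$ determined by
\begin{equation}\label{defZ}
Z=\sum_\mu Z^\mu\frac{\partial}{\partial z^\mu},\qquad
\sum_\mu Z^\mu\rho_{\mu\bar\nu}=\rho_{\bar\nu},
\end{equation}
and its orbits are the leaves of the {\sl Monge-Amp\`ere foliation}. The problem is to continue $Z$ to the whole of $M$.

The models are the exhaustions of $\C^n$ which satisfy, for some $c_1,\dots,c_n>0$,
\begin{equation}\label{model}
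\rho(e^{c_1\zeta}z^1,\dots,e^{c_n\zeta}z^n)=|e^\zeta|^2\rho(z),\qquad \zeta\in\C .
\end{equation}
Their sublevel sets are the generalized weighted circular domains of Wong \cite{Wong}. Applying $\bar\partial$ to the identity $\sum c_\mu z^\mu\rho_\mu=\rho$ shows that $Z^\mu=c_\mu z^\mu$, so in this case $Z$ extends. The nondegenerate theory, where $P=M_*$, is due to Stoll \cite{Stoll}, Burns \cite{Burns} and Wong \cite{Wong}. Kalka and Patrizio took up the degenerate case, first for $n=2$ in \cite{KP1} and then in general in \cite{KP2}. Their main result, \cite[Theorem 3.3]{KP2}, asserts under the hypotheses above that $Z$ extends to a holomorphic vector field on $M$ and that $M_0=\{\rho=0\}$ is a single point. (We number their statements as in the arXiv versions.)

{\sl That theorem is false for every $n\ge2$.} On $\C^2$ let
\begin{equation}\label{example}
F(z,w)=(z,\,z^2+w^2),\qquad \rho=|F|^2=|z|^2+|z^2+w^2|^2 .
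\end{equation}
The map $F$ is proper and vanishes only at the origin. So $\rho$ is a real analytic plurisubharmonic exhaustion, and $M_*=\C^2\setminus\{0\}$ is connected. Equation \eqref{MA} holds because $u$ is the pull-back of $\log(|z|^2+|w|^2)$ by $F$. Next,
\[
\rho_z=\bar z+2z\,\overline{(z^2+w^2)},\qquad \rho_w=2w\,\overline{(z^2+w^2)} .
\]
At a critical point either $z^2+w^2=0$ and $0=\rho_z=\bar z$, or $w=0$ and $0=\rho_z=\bar z(1+2|z|^2)$. In both cases $z=w=0$. Thus all the hypotheses hold. Now $\det(\rho_{\mu\bar\nu})=4|w|^2$, so $P=\{w\ne0\}$. There $F$ is a local biholomorphism, and $Z$ is the pull-back of the radial vector field. Solving $Z(F)=F$ gives
\[
Z=z\frac{\partial}{\partial z}+\frac{w^2-z^2}{2w}\frac{\partial}{\partial w},
\]
which has a pole along $\{w=0\}$. Adding the squared moduli of further coordinates gives examples in all higher dimensions. Since $Z$ extends for the models \eqref{model}, the example also contradicts the classification in \cite[Theorem 4.2]{KP2}, as well as the two-dimensional statements \cite[Theorems 2.4 and 4.1]{KP1}.

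The theorem therefore cannot be proved as stated, and we prove it with one more hypothesis: that $Z$ is bounded near each point of $M_*$. This hypothesis is evidently necessary. As $Z(\rho)=\rho$, it says that the leaves meet the level sets of $\rho$ at angles which are locally bounded away from zero. The precise statement is Theorem \ref{main}.

The proof has three steps. A volume estimate shows that almost every orbit stays in $P$ for all complex time. Liouville's theorem then shows that $Z$ is holomorphic on $P$. Finally, Cauchy's estimate and the removable singularity theorems of Riemann and Rad\'o extend $Z$ to $M$. Unlike \cite{KP2}, we do not distinguish points by the rank of the Levi form, and we do not use finite type, the theorems of Diederich--Forn{\ae}ss, or the Bedford--Burns continuation of leaves.

To our knowledge the example and the first step are new, although the identity $L_Z(dd^c\rho)^n=n(dd^c\rho)^n$ behind that step is \cite[Lemma 2.4]{KP2}. The second step is a version of Burns's theorem that a Monge-Amp\`ere foliation with parabolic leaves is holomorphic (\cite[Theorem 3.2]{Burns}; see also \cite{KP3}). In place of his curvature computation we use the fact that the deformation tensor is bounded and holomorphic along the leaves. That idea is not ours: see Bland--Duchamp \cite{BD} and Patrizio--Spiro \cite{PS}. Once $Z$ is extended, our treatment of $M_0$ follows \cite{KP2} and \cite{Burns}.

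\section{Completeness and holomorphicity of the foliation on the nondegenerate set}

Our standing assumptions are those of \cite[Theorem 3.3]{KP2}:
\begin{itemize}
\item[(A1)] $M$ is a Stein manifold of dimension $n$;
\item[(A2)] $\rho\colon M\to[0,+\infty)$ is a continuous plurisubharmonic exhaustion, real analytic with $d\rho\ne0$ on the connected set $M_*=\{\rho>0\}$;
\item[(A3)] $u=\log\rho$ satisfies \eqref{MA} on $M_*$.
\end{itemize}
We embed $M$ as a closed submanifold of $\C^N$, with coordinates $x$, and regard $Z$ also as a $\C^N$-valued function. Lengths $|\cdot|$ and the volume form $dV$ of $M$ are the Euclidean ones. On $M_*$ put
\[
\omega=i\partial\bar\partial\rho,\qquad \omega^n=D\,dV .
\]
Then $D\ge0$ is real analytic and $P=\{D>0\}$. Expanding \eqref{MA} gives
\begin{equation}\label{expand}
\rho\,\omega^n=n\,i\partial\rho\wedge\bar\partial\rho\wedge\omega^{n-1}.
\end{equation}

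\begin{Lem}\label{dense}
The set $P$ is dense in $M_*$.
\end{Lem}

\begin{proof}
Let $c>0$ be a value of $\rho$, and let $p$ maximize $|x|^2$ on $\{\rho\le c\}$. By the maximum principle $\rho(p)=c$. At $p$ we have $d|x|^2=\lambda\,d\rho$ with $\lambda\ge0$, and the second derivative test gives $\lambda\omega\ge i\partial\bar\partial|x|^2>0$ on $\ker\partial\rho$. So the right side of \eqref{expand} is positive at $p$, and $D(p)>0$. Since $D$ is real analytic and $M_*$ is connected, the zero set of $D$ has no interior.
\end{proof}

For $\zeta\in\C$ let $\phi_\zeta$ be the time-one map of the real vector field $\zeta Z+\bar\zeta\bar Z$ on $P$. Thus $\phi_\zeta(p)$ is defined, smooth and injective in $p$, on an open set of pairs $(\zeta,p)$. Let $R(p)\in(0,+\infty]$ be the radius of the largest open disc $\{|\zeta|<R\}$ on which $\phi_\zeta(p)$ is defined. The function $R$ is lower semicontinuous. The following facts are classical.

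\begin{Lem}\label{flow}
On $P$ we have $Z(\rho)=\rho$. Where it is defined, $\phi_\zeta(p)$ is holomorphic in $\zeta$ with derivative $Z(\phi_\zeta(p))$, and
\begin{equation}\label{scale}
\rho\circ\phi_\zeta=|e^\zeta|^2\rho,\qquad \phi_\zeta^*\omega=|e^\zeta|^2\omega .
\end{equation}
\end{Lem}

\begin{proof}
Put $\alpha=i\bar\partial\rho$. Then $d\alpha=\omega$, and \eqref{defZ} reads $\iota_Z\omega=\alpha$. Contracting $\partial\rho\wedge\omega^n=0$ with $Z$ and comparing with \eqref{expand}, we get $Z(\rho)=\rho$. Cartan's formula gives $L_Z\omega=d\alpha=\omega$. These two identities and their conjugates yield \eqref{scale}. Moreover $L_{\bar Z}\alpha=d(i\rho)+\bar\alpha=\alpha$, so that
\[
\iota_{[\bar Z,Z]}\omega=L_{\bar Z}\alpha-\iota_ZL_{\bar Z}\omega=0 .
\]
Hence $[Z,\bar Z]=0$, and $\phi_{\zeta+\eta}(p)=\phi_\eta(\phi_\zeta(p))$ for small $\eta$. Differentiating at $\eta=0$ proves the remaining claim.
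\end{proof}

In the example \eqref{example} the orbits reach $\{D=0\}$ in finite time, with unbounded speed. At bounded speed this almost never happens.

\begin{Prop}\label{complete}
Suppose that $Z$ is bounded on $P\cap K$ for every compact $K\subset M_*$. Then $R(p)=+\infty$ for almost every $p\in P$.
\end{Prop}

\begin{proof}
With $dA$ the area measure of $\C$, set
\[
I(p)=\int_{|\zeta|<R(p)}\frac{dA(\zeta)}{D(\phi_\zeta(p))}.
\]
We claim that $I(p)=+\infty$ whenever $R=R(p)$ is finite. By \eqref{scale}, the map $f(\zeta)=\phi_\zeta(p)$ sends $\{|\zeta|<R\}$ into a compact set $K\subset M_*$. So $f'=Z\circ f$ is bounded, and $f$ has a Lipschitz extension to the closed disc. There is a $\zeta_0$ with $|\zeta_0|=R$ for which $\phi_{\zeta_0}(p)$ is not defined. The point $q=f(\zeta_0)\in K$ is not in $P$, for otherwise the integral curve $t\mapsto f(t\zeta_0)$ would continue to $t=1$. Thus $q$ is a zero of the smooth nonnegative function $D$, and $D$ vanishes there to order at least two:
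\begin{equation}\label{quadratic}
D(f(\zeta))\le C|f(\zeta)-q|^2\le C'|\zeta-\zeta_0|^2 .
\end{equation}
Since $|\zeta-\zeta_0|^{-2}$ is not integrable on the disc, the claim follows.

The set $\{R<+\infty\}$ is a countable union of compact sets $E\subset P$ on each of which $R$ is bounded, say $R\le r$. Fix such an $E$, and for $|\zeta|<r$ let $E_\zeta=\{p\in E\mid R(p)>|\zeta|\}$. By \eqref{scale} we have $\phi_\zeta^*dV=|e^\zeta|^{2n}\omega^n/(D\circ\phi_\zeta)$. As $\phi_\zeta$ is injective,
\begin{equation}\label{volume}
\int_{E_\zeta}\frac{\omega^n}{D\circ\phi_\zeta}
=|e^\zeta|^{-2n}\int_{\phi_\zeta(E_\zeta)}dV
\le e^{2nr}\operatorname{vol}\{\rho\le e^{2r}\max_E\rho\}.
\end{equation}
Integrating over $|\zeta|<r$ and using Tonelli's theorem, we find that $\int_EI\,\omega^n<+\infty$. But $I=+\infty$ on $E$, so $E$ has measure zero.
\end{proof}

\begin{Prop}\label{liouville}
If $R(p)=+\infty$, then $\bar\partial Z=0$ at $p$.
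\end{Prop}

\begin{proof}
Split a complex tangent vector at a point of $P$ into its parts of type $(1,0)$ and $(0,1)$, say $\xi=\xi'+\xi''$. With $\|\cdot\|$ the norm defined by $\omega$, consider the Hermitian form
\[
H(\xi)=-i\omega(\xi,\bar\xi)=\|\xi'\|^2-\|\xi''\|^2 .
\]
Write $T_pM\otimes\C=T'\oplus T''$, and define a complex linear map
\[
\Lambda_\zeta\colon T'\oplus T''\to\C^N,\qquad \Lambda_\zeta\xi=\xi(x\circ\phi_\zeta).
\]
By Lemma \ref{flow}, $\Lambda_\zeta$ is an entire function of $\zeta$. Its kernel is the $n$-dimensional space of those $\xi$ for which $d\phi_\zeta(\xi)$ has type $(0,1)$. By \eqref{scale}, $H(\xi)=|e^\zeta|^{-2}H(d\phi_\zeta(\xi))$, so $H$ is negative definite on the kernel. Hence the kernel meets $T'$ only in $0$, and it is the graph of a linear map
\[
\mu(\zeta)\colon T''\to T',\qquad \|\mu(\zeta)\|<1 .
\]
Since $\Lambda_\zeta$ is injective on $T'$ and $\Lambda_\zeta\,\mu(\zeta)=-\Lambda_\zeta$ on $T''$, Cramer's rule shows that $\mu$ is holomorphic in $\zeta$. By Liouville's theorem $\mu\equiv\mu(0)=0$. So $\xi(x\circ\phi_\zeta)=0$ for all $\xi\in T''$ and all $\zeta$. The derivative of this identity at $\zeta=0$ is $\xi(Z)=0$.
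\end{proof}

\section{Extending the complex gradient to the degeneracy set}

Two lemmas remain, one for $M_*\setminus P$ and one for $M_0$. We continue to assume (A1)--(A3).

\begin{Lem}\label{remove}
If $Z$ is holomorphic on $P$ and bounded on $P\cap K$ for every compact $K\subset M_*$, then it extends holomorphically to $M_*$.
\end{Lem}

\begin{proof}
Work in a small coordinate polydisc $U\Subset M_*$, centered at $0$. By \eqref{defZ} and Cramer's rule, a coefficient of $Z$ has the form $a(z,\bar z)/b(z,\bar z)$ on $P\cap U$, where $a(z,w)$ and $b(z,w)$ are holomorphic on $U\times U$ and $b(z,\bar z)=\det(\rho_{\mu\bar\nu})\not\equiv0$. The equation $\bar\partial Z=0$ says that $b\,\partial_wa-a\,\partial_wb$ vanishes on an open part of $\{w=\bar z\}$. It therefore vanishes identically, and the meromorphic function $a/b$ does not depend on $w$.

Choose $w_0$ with $b(\cdot,w_0)\not\equiv0$. The function $a(\cdot,w_0)/b(\cdot,w_0)$ is holomorphic outside a proper analytic subset of $U$. It agrees with our coefficient on a dense set, by Lemma \ref{dense}, so it is bounded. Riemann's extension theorem finishes the proof.
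\end{proof}

\begin{Lem}\label{point}
If $M_0$ is finite, then it consists of exactly one point.
\end{Lem}

\begin{proof}
The minimum of $\rho$ is not attained on $M_*$, where $d\rho\ne0$, so $M_0\ne\emptyset$. For the same reason, the gradient flow of $\rho$ in the Euclidean metric retracts $M_*$ onto $\{0<\rho\le\varepsilon\}$, which is therefore connected. Take disjoint open balls around the points of $M_0$. For small $\varepsilon$ this connected set lies in their union and meets each of them. So there is only one ball.
\end{proof}

We shall also use two classical facts (see \cite[Chapters 14 and 15]{Rudin}). A compact analytic subset of $\C^N$ is finite. A continuous function which is holomorphic outside its zero set is holomorphic (Rad\'o's theorem).

Here is the corrected form of \cite[Theorem 3.3]{KP2}.

\begin{Th}\label{main}
Under the assumptions {\rm(A1)--(A3)}, the following conditions are equivalent:
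\begin{itemize}
\item[(a)] $Z$ extends to a holomorphic vector field on $M$;
\item[(b)] $Z$ is bounded on $P\cap K$ for every compact $K\subset M_*$;
\item[(c)] the points $p$ with $R(p)=+\infty$ are dense in $P$.
\end{itemize}
When they hold, the minimal set $M_0$ is a single point.
\end{Th}

\begin{proof}
Clearly (a) implies (b), and (b) implies (c) by Proposition \ref{complete}. Assume (c). By Proposition \ref{liouville} and continuity, $Z$ is holomorphic on $P$.

For $c>0$ let $m(c)$ be the maximum of $|x|$ on $\{\rho\le c\}$. If $R(p)=+\infty$ and $\rho(p)<e^{-2r}c$, then $\zeta\mapsto\phi_\zeta(p)$ maps the disc $\{|\zeta|\le r\}$ into $\{\rho\le c\}$. Cauchy's estimate gives $|Z(p)|\le m(c)/r$. By density,
\begin{equation}\label{cauchy}
|Z|\le \frac{m(c)}{r}\quad\text{on }P\cap\{\rho<e^{-2r}c\},\qquad\text{for all }c,r>0 .
\end{equation}
Taking $r=1$ and $c$ large, we see that Lemma \ref{remove} applies. So $Z$ extends holomorphically to $M_*$, where \eqref{cauchy} and $Z(\rho)=\rho$ persist by continuity. Taking $c=1$ and $r\to+\infty$, we see that $Z(p)\to0$ as $\rho(p)\to0$. Hence setting $Z=0$ on $M_0$ gives a continuous vector field on $M$. Rad\'o's theorem, applied to its coefficients, shows that it is holomorphic. This proves (a).

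Since $Z(\rho)=\rho>0$ on $M_*$, the zero set of $Z$ is exactly $M_0$. So $M_0$ is a compact analytic set, hence finite, hence a single point by Lemma \ref{point}.
\end{proof}

\section{Applications and final remarks}

The affirmative answer to Burns's question in \cite[Theorem 4.1]{KP2} was derived from the faulty theorem, but it is correct. It follows from a standard one-variable argument, which does not even use \eqref{MA}.

\begin{Th}
Let $\rho\ge0$ be a homogeneous polynomial of degree $2k$ on $\C^n=\R^{2n}$ such that $\log\rho$ is plurisubharmonic. Then $\rho$ has bidegree $(k,k)$.
\end{Th}

\begin{proof}
Fix $z$. The function $\log\rho(\lambda z)-2k\log|\lambda|=\log\rho(\lambda z/|\lambda|)$ of $\lambda\in\C\setminus\{0\}$ is subharmonic or identically $-\infty$, and it is bounded above. So it is constant, and $\rho(\lambda z)=|\lambda|^{2k}\rho(z)$.
\end{proof}

The classification is corrected as follows. The proof is Wong's \cite{Wong}, with Cartan's averaging argument written out.

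\begin{Th}
Assume {\rm(A1)--(A3)}. The conditions of Theorem \ref{main} hold if and only if there is a biholomorphism $h\colon M\to\C^n$ such that $\rho\circ h^{-1}$ satisfies \eqref{model} for some $c_1,\dots,c_n>0$.
\end{Th}

\begin{proof}
We saw in the introduction that \eqref{model} implies (a). Conversely, assume (a) and let $M_0=\{O\}$. As $Z(\rho)=\rho$ and $\rho$ is proper, $Z$ generates a holomorphic action $\phi_\zeta$ of $\C$ on $M$, which fixes $O$ and multiplies $\rho$ by $|e^\zeta|^2$. Write $d\phi_\zeta(O)=e^{\zeta C}$.

For small $\varepsilon$, the set $U=\{\rho<\varepsilon\}$ carries a bounded chart $g\colon U\to T_OM$ with $g(O)=0$ and $dg(O)=\mathrm{Id}$. The maps $\phi_{it}$, $t\in\R$, preserve $U$, so $e^{itC}$ is bounded by Cauchy's estimate. Hence $C$ is diagonalizable with real eigenvalues $c_j$. By Montel's theorem, the averages
\[
\frac1T\int_0^Te^{-itC}\,g\circ\phi_{it}\,dt
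\]
have a limit $h$ along some sequence $T\to+\infty$. It satisfies $h(O)=0$, $dh(O)=\mathrm{Id}$ and $h\circ\phi_{it}=e^{itC}h$, so $Z(h)=Ch$. Decrease $\varepsilon$ so that $h$ is injective on $U$. For $p\in U$ we have $e^{-tC}h(p)=h(\phi_{-t}(p))\to0$ as $t\to+\infty$, so all the $c_j$ are positive. The formula $h=e^{tC}h\circ\phi_{-t}$, with $t$ large, now extends $h$ to a biholomorphism of $M$ onto $\bigcup_{t>0}e^{tC}h(U)=T_OM$. It conjugates $\phi_\zeta$ to $e^{\zeta C}$, which gives \eqref{model}.
\end{proof}

If $\rho$ is real analytic on $M_0$ too, the second assertion of \cite[Theorem 3.3]{KP2} holds without (b).

\begin{Prop}
Assume {\rm(A1)--(A3)} and that $\rho$ is real analytic on all of $M$. Then $M_0$ is a single point.
\end{Prop}

\begin{proof}
On $P$ we have $\|Z\|^2=\rho$, so $|\partial\rho(v)|^2\le\rho\|v\|^2$ by the Cauchy--Schwarz inequality. This means that $dd^cu\ge0$ on $P$. Hence $u$ is plurisubharmonic on $M_*$, and on $M$ with the value $-\infty$ on $M_0$.

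Suppose that $M_0$ is infinite, and let $p$ maximize $|x|$ on the compact set $M_0'$ of its nonisolated points. By the curve selection lemma \cite{Loj}, a nonconstant real analytic arc $\gamma$ in $M_0$ starts at $\gamma(0)=p$. Extend $\gamma$ holomorphically to a disc about $0$. Then $u\circ\gamma=-\infty$ on a segment, hence on the disc. So $\gamma$ maps the disc into $M_0'$ and $|\gamma|$ is largest at the center, which is impossible. Now apply Lemma \ref{point}.
\end{proof}

We end with four remarks.

\medskip\noindent{\bf 1.} The argument of \cite{KP2} breaks down in the proof of its Proposition 2.3. There a smooth vector field is written on $P$ as $V=\phi Z+\sum A_jL_j$, and $A_j$ is computed with the coframe $(\theta_j)$ dual to a smooth frame $L_1,\dots,L_{n-1},W$. That computation yields $\theta_j(V)=A_j+\phi\,\theta_j(Z)$ rather than $A_j$. The missing term contains the component of $Z$ whose extension is in question.

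\medskip\noindent{\bf 2.} Without (b) even the foliation may fail to extend. Take $\rho=|F|^2$ with $F=(z,\,w^2+z(z-1)^2)$. As for \eqref{example}, a critical point of $\rho$ must lie on $\{w=0\}$. There, with $s=z-1$,
\[
z\rho_z=|z|^2\bigl(1+3|s|^4+2|s|^2\bar s\bigr),
\]
and the last factor has real part at least $15/16$. So (A1)--(A3) hold. The field $Z$ is tangent to the curve $w^2+z(z-1)^2=0$, which has two transverse branches at the point $(1,0)\in M_*$. Hence the direction of $Z$ has no limit at that point.

\medskip\noindent{\bf 3.} Condition (b) can be weakened to $Z\in L^s_{\rm loc}(M_*)$ for some $s>2$. Indeed, inserting the factor $1+|Z|^s$ in \eqref{volume} shows that $(1+|f'|^s)/(D\circ f)$ is integrable on $\{|\zeta|<R(p)\}$ for almost every $p$ with $R(p)<+\infty$. Since $D\ge0$ is smooth, $|dD|\le C\sqrt D$ on compact sets, so $(D\circ f)^{1/2-1/s}$ has gradient in $L^s$. By Morrey's inequality this function is H\"older continuous of exponent $1-2/s$ on the closed disc, and it vanishes at $\zeta_0$. So $D\circ f\le C'|\zeta-\zeta_0|^2$, as in \eqref{quadratic}, and (c) follows as before. In the example \eqref{example}, $Z\in L^s_{\rm loc}$ for every $s<2$.

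\medskip\noindent{\bf 4.} Two questions are not settled here. Under (A1)--(A3) alone, we do not know whether $Z$ is always meromorphic, as it is in our examples. Nor do we know whether $M_0$ is a point when (b) fails and $\rho$ is merely continuous on $M_0$.

\end{document}
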